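\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\rH}{\mathrm H}
\newcommand{\eps}{\epsilon}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\bW}{\boldsymbol W}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[The three point scheme as the master linear problem]
{The three point scheme as the master linear problem\\ on two dimensional lattices}
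\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integrable discrete systems; difference operators; Darboux transformations; Hirota equation}
\subjclass[2020]{37K10, 37K35, 37K60, 39A70}

\begin{abstract}
Consider a scalar linear difference equation on $\ZZ^2$ whose stencil is a lattice polygon with $N+1$ sides and whose vertex coefficients vanish nowhere. We prove that it is the restriction of the three point linear system of Hirota's equation on $\ZZ^N$, to a plane sublattice determined by the polygon, if and only if it satisfies an inequality of Riemann--Roch type. The inequality holds for all equations with a triangular stencil and for generic equations with any stencil. No periodicity is assumed. The Darboux transformations of the six point scheme and of the generic self-adjoint five and seven point schemes are shown to be restrictions of the binary Darboux transformation of the three point system. This answers a question of Doliwa and Nieszporski, and leads to the vectorial transformation and the permutability theorem for the six point scheme.
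\end{abstract}
\maketitle

\section{Introduction}

A Darboux transformation turns a linear equation, with the help of a few of its solutions, into another equation of the same form. On a lattice the form of an equation is its stencil, and the transformations have been found stencil by stencil. They are known for the three point scheme \cite{Nimmo}, the four point scheme \cite{MDS}, the self-adjoint five and seven point schemes \cite{NSD}, and the six point scheme \cite{N6}
\begin{equation}\label{6}
A\Psi_{(11)}+B\Psi_{(22)}+2C\Psi_{(12)}+G\Psi_{(1)}+H\Psi_{(2)}=F\Psi .
\end{equation}
Here subscripts in brackets denote shifts, and below $\Delta_if=f_{(i)}-f$.

Doliwa and Nieszporski \cite{DN} organized these results around \eqref{6} and its transformation \cite[Theorem~3.1]{DN}. They also described another way to unify the theory, which is to obtain complicated schemes from simple ones on sublattices. The self-adjoint schemes arise in this way from the discrete Moutard equation \cite{DGNS,DNS}. The four point scheme arises from the three point linear system of Hirota's equation, as was shown by Doliwa \cite{Dol}. In \cite[Section~7]{DN} it is asked whether the six point scheme and its transformations have such a decomposition too.

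Two later developments come close to the question. In the theory of dimers, a plane curve with a given Newton polygon is realized as the spectral curve of a periodic operator on a planar bipartite graph \cite{KO,GK,Fock}. In our setting this corresponds to equations with constant coefficients. Affolter, George, Glick and Ramassamy \cite{AGGR} proved that systems of three term relations on minimal planar graphs are restrictions of the Desargues maps of \cite{Dol}. There the planar system is the starting point. For a scalar equation with variable coefficients neither a spectral curve nor a planar system is given.

We answer the question affirmatively, and we solve the corresponding problem for an arbitrary stencil. Theorem~\ref{main} gives a necessary and sufficient condition for a scalar equation on $\ZZ^2$ to be the restriction of a three point system, and shows that the condition is generically satisfied. In particular, every scheme \eqref{6} with nowhere vanishing $ABF$ is the restriction of a \emph{single} three point scheme to the sublattice $2\ZZ^2$. Theorems~\ref{th:DT} and~\ref{th:6} do the same for the Darboux transformations. The latter contains the transformation of \cite[Theorem~3.1]{DN} for such schemes as its scalar case.

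The last step of the construction is the familiar passage from a point of the multicomponent Sato Grassmannian to a wave function \cite{Sato,KvdL}. The new step is to produce, from the operator alone, a point at which the $\tau$-function has no zeros on the lattice. For this we use filtrations attached to the sides of the stencil. They take the place of the points at infinity of the spectral curve in \cite{KO,Fock}.

The paper is arranged as follows. Section~\ref{s:3p} collects what we need about the three point system. Section~\ref{s:gen} treats equations with an arbitrary stencil, and Section~\ref{s:DT} their transformations. Section~\ref{s:6} is devoted to the six point scheme. Throughout, the field $\FF$ of scalars is $\RR$ or $\CC$.

\section{The three point system}\label{s:3p}

By a \emph{three point system} on $\ZZ^N$, $N\ge2$, we mean the equations \cite{DJM}
\begin{equation}\label{3p}
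\psi_{(i)}-\psi_{(j)}=U_{ij}\psi,\qquad 1\le i\ne j\le N,
\end{equation}
where the functions $U_{ij}=-U_{ji}$ vanish nowhere and satisfy, for distinct $i,j,l$,
\begin{equation}\label{comp}
U_{ij}+U_{jl}+U_{li}=0,\qquad U_{ij(l)}U_{il}=U_{il(j)}U_{ij}.
\end{equation}
These conditions are the Hirota--Miwa equations \cite{Hirota,Miwa} for a nowhere vanishing $\tau$-function. For $N=2$ they are empty. They imply that $U_{ij(l)}/U_{ij}$ is symmetric in $i,j,l$, and that every solution of \eqref{3p} satisfies
\begin{equation}\label{3p'}
U_{jl}\psi_{(i)}+U_{li}\psi_{(j)}+U_{ij}\psi_{(l)}=0 .
\end{equation}

\subsection{The binary Darboux transformation}
A solution $\psi$ of \eqref{3p} and a solution $\phi$ of the adjoint system $\phi_{(j)}-\phi_{(i)}=U_{ij}\phi_{(ij)}$ define a potential by $\Delta_i\Omega[\psi,\phi]=\psi\phi_{(i)}$. We use the following result of Nimmo \cite{Nimmo,Nimmo2}, see also \cite[Section~6]{DN}. Let $\theta$ be a column of $K$ solutions and $\phi$ a row of $K$ adjoint solutions, with $\Omega[\theta,\phi]$ everywhere invertible. Then
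\begin{equation}\label{bin}
\tilde\psi=\psi-\Omega[\psi,\phi]\,\Omega[\theta,\phi]^{-1}\theta
\end{equation}
satisfies a three point system. If the data are split into two groups, and the diagonal block of the first group is everywhere invertible, then \eqref{bin} is the superposition of the transformation given by the first group and the transformation given by the transformed second group.

\subsection{The space of forms}
For any linear lattice system, take the vector space with the lattice points as a basis and divide it by the span of the equations. We call the quotient the \emph{space of forms}. The solutions of the system are exactly the linear functionals on it. For \eqref{3p} we denote this space by $V$, and the class of $m\in\ZZ^N$ by $\bpsi(m)$.

Write $|\cdot|$ for the sum of coordinates, $e_j$ for the unit vectors of the lattice, and $\eps_0,\dots,\eps_N$ for those of $\ZZ^{N+1}$. Vectors are compared componentwise. As in \cite{DolW}, we identify $\ZZ^N$ with the root lattice $\{d\in\ZZ^{N+1}:|d|=0\}$, by
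\[
d(m)=(|m|,-m_1,\dots,-m_N).
\]
For $d\in\ZZ^{N+1}$ and $r\in\ZZ$ put
\[
V(d)=\spn\{\bpsi(m):d(m)\le d\},\qquad V_i^r=\spn\{\bpsi(m):d_i(m)\le r\}.
\]

\begin{Lem}\label{l:V}
We have $\dim V(d)\le\max(0,|d|+1)$ and $V(d)=\bigcap_{i=0}^NV_i^{d_i}$.
\end{Lem}

\begin{proof}
Let $|p|=1$. By \eqref{3p} and \eqref{3p'}, the forms at any three of the points $p-\eps_0,\dots,p-\eps_N$ are related with non-zero coefficients. If $p-\eps_j$ and $p-\eps_l$ lie on the face $\{q\le d,\ q_i=d_i,\ |q|=0\}$ and $j,l\ne i$ are distinct, then $p-\eps_i\le d-\eps_i$. So the two forms are proportional modulo $V(d-\eps_i)$. The face is connected by such steps, hence
\begin{equation}\label{face}
V(d)=V(d-\eps_i)+\FF\bpsi(m)\qquad\text{whenever } d(m)\le d,\ d_i(m)=d_i .
\end{equation}
Since $V(d)=0$ for $|d|<0$, the bound follows by induction.

Next we construct, for given $i$ and $r$, a solution $\chi$ that vanishes where $d_i(m)<r$ and has no zeros where $d_i(m)=r$.

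Let $i\ge1$. By \eqref{comp} there is a nowhere vanishing $\rho$ with $\rho_{(j)}=U_{ji}\rho$ for $j\ne i$, and \eqref{3p} is equivalent to $\Delta_j(\chi/\rho)=\chi_{(i)}/\rho_{(j)}$, $j\neq i$. Put $\chi=0$ for $m_i>-r$ and $\chi=\rho$ for $m_i=-r$. We continue to smaller $m_i$ one hyperplane at a time. This is possible because
\[
\Delta_l\frac{\chi_{(i)}}{\rho_{(j)}}-\Delta_j\frac{\chi_{(i)}}{\rho_{(l)}}
=\frac{\chi_{(i)}}{\rho\,U_{li}}\Big(\frac{U_{lj(i)}}{U_{ji(l)}}-\frac{U_{lj}}{U_{ji}}\Big)=0 .
\]

Let $i=0$. Put $\chi=0$ for $|m|<r$ and $\chi=1$ for $|m|=r$. On each further level of $|m|$, equations \eqref{3p} prescribe the differences of $\chi$ along edges. Their sum around the triangle $m+e_j$, $m+e_{j'}$, $m+e_l$ vanishes by \eqref{comp}. Their sum around the triangle $m+e_j+e_{j'}$, $m+e_{j'}+e_l$, $m+e_l+e_j$ is proportional to the left side of \eqref{3p'} on the previous level, and vanishes too. These triangles generate all cycles of a level, so $\chi$ exists.

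Now let $x\in\bigcap V_i^{d_i}$, and choose $d'\ge d$ with $x\in V(d')$. Suppose $x\neq0$ and $d'_i>d_i$. Decompose $x$ by \eqref{face} for $d'$, and apply the functional $\chi$ with $r=d_i'$. This gives $x\in V(d'-\eps_i)$. Repeating the step we reach $x\in V(d)$. The opposite inclusion is obvious.
\end{proof}

\subsection{The Grassmannian construction}
Let $\cH=\FF((z^{-1}))^{N+1}$, with components numbered $0,\dots,N$. Let $\cH_d$ consist of the elements whose $i$-th component has degree at most $d_i$ for every $i$. The next lemma is standard in Sato's theory, and we prove it in the form we need.

\begin{Lem}\label{l:Sato}
Let $\cW\subset\cH$ be a subspace with $\cW\oplus\cH_d=\cH$ whenever $|d|=-1$.\\
1) The space $\cW\cap\cH_{d(m)}$ is spanned by a unique $\bpsi(m)$ whose $0$-th component starts with $z^{|m|}$. These vectors satisfy a three point system, and $\cW$ is its space of forms.\\
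2) Given $\xi\in\cH$, let $\bOm(m)$ be its projection to $\cW$ along $\cH_{d(m)-\eps_0}$. Then $\Delta_i\bOm=\bpsi\,\phi_{(i)}$, where $\phi$ solves the adjoint system.
\end{Lem}

\begin{proof}
The assumption gives $\dim(\cW\cap\cH_d)=|d|+1$ for $|d|\ge-1$. It also shows that the $i$-th component of $\bpsi(m)$ has degree exactly $d_i(m)$. Let $\rho_i\ne0$ be its leading coefficient. The difference $\bpsi_{(i)}-\bpsi_{(j)}$ lies in $\cW\cap\cH_{d(m)}$, so it equals $U_{ij}\bpsi$. The $i$-th components give $\rho_{i(j)}=-U_{ij}\rho_i$. Hence $U_{ij}\ne0$ and \eqref{comp} holds.

The natural map $V\to\cW$ takes $V(d)$ onto $\cW\cap\cH_d$. Indeed, the $|d|+1$ vectors $\bpsi(m)$ with $d(m)=d-a\eps_0-(|d|-a)\eps_1$, $0\le a\le|d|$, have $0$-th components of different degrees. By Lemma~\ref{l:V} the map is an isomorphism.

Let $\phi(m)$ be the coefficient of $z^{|m|-1}$ in the $0$-th component of $\bOm(m)-\xi$. Since $\bOm-\xi\in\cH_{d(m)-\eps_0}$ and $\bOm_{(i)}-\xi\in\cH_{d(m)-\eps_i}$, we get $\Delta_i\bOm=\bpsi\phi_{(i)}$. The identity $\Delta_j\Delta_i\bOm=\Delta_i\Delta_j\bOm$ is then the adjoint system.
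\end{proof}

\section{Two dimensional schemes with an arbitrary stencil}\label{s:gen}

\subsection{General case}
Let $\Pi$ be a convex lattice polygon with non-empty interior, and let $g$ be the number of its interior lattice points. We consider equations
\begin{equation}\label{L}
L\Psi(n)=\sum_{a\in\Pi\cap\ZZ^2}A_a(n)\Psi(n+a)=0,\qquad n\in\ZZ^2,
\end{equation}
\emph{in which $A_v$ vanishes nowhere for each vertex $v$ of $\Pi$}. The other coefficients are arbitrary.

Number the sides cyclically by $0,\dots,N$. Side $i$ has lattice length $\ell_i$ and primitive outer normal $\nu_i$, which we regard as a linear form. Thus $\Pi=\{\nu_i\le h_i\}$ for some $h\in\ZZ^{N+1}$, and $\sum\ell_i\nu_i=0$. Define the embedding
\begin{equation}\label{iota}
\iota:\ZZ^2\to\ZZ^N,\qquad \iota(n)=\big(-\ell_1\nu_1(n),\dots,-\ell_N\nu_N(n)\big).
\end{equation}
Then $d_i(\iota(n))=\ell_i\nu_i(n)$ for all $i=0,\dots,N$. We say that $L$ is the \emph{restriction} of a three point system if, for some nowhere vanishing gauge factor $\sigma$, the solutions of \eqref{L} are exactly the functions
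\begin{equation}\label{restr}
\Psi(n)=\sigma(n)\,\psi(\iota(n)),\qquad \psi \text{ a solution of \eqref{3p}}.
\end{equation}

Let $M$ be the space of forms of \eqref{L}, and $\bPsi(n)$ the class of $n$. For $r\in\ZZ$ and $k\in\ZZ^{N+1}$ put
\[
M_i^r=\spn\{\bPsi(n):\nu_i(n)\le r\},\qquad E(k)=\bigcap_{i=0}^NM_i^{k_i},\qquad \deg k=\sum_{i=0}^N\ell_ik_i .
\]
We call $L$ \emph{admissible} if
\begin{equation}\label{adm}
\dim E(k)\le\max(0,\deg k+1)\qquad\text{for all }k\in\ZZ^{N+1}.
\end{equation}
This is the bound obeyed by the sections of a line bundle on an irreducible curve. Formula \eqref{dimE} below turns it into rank conditions on finite matrices.

\begin{Th}\label{main}
1) The operator $L$ is the restriction of a three point system on $\ZZ^N$ if and only if it is admissible. In that case the system can be chosen so that the map $\psi\mapsto\Psi$ in \eqref{restr} has a kernel of dimension $g$.\\
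2) The operator $L$ is admissible in each of the following cases:
\begin{enumerate}
\item[(a)] $\Pi$ is a triangle;
\item[(b)] the coefficients are constant and $\sum A_ax^{a_1}y^{a_2}$ is an irreducible Laurent polynomial over $\CC$;
\item[(c)] $L$ is generic, that is, it avoids the zeros of a certain countable family of non-zero polynomials, each depending on finitely many of the values $A_a(n)$.
\end{enumerate}
Statement (c) also holds within any linear space of operators supported on $\Pi$ that contains an admissible one.
\end{Th}

\begin{Cor}\label{c:r}
Every equation \eqref{L} with stencil $\{a_1,a_2\ge0,\ a_1+a_2\le r\}$ is the restriction of one three point scheme on $\ZZ^2$ to the sublattice $r\ZZ^2$.
\end{Cor}

\begin{Rem}
The condition cannot be dropped. For $L=\Delta_1\Delta_2$ the non-zero form $\bPsi(1,j)-\bPsi(0,j)$ does not depend on $j$. It therefore belongs to spaces $E(k)$ with arbitrarily negative $\deg k$.
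\end{Rem}

The theorem is proved in the next three subsections.

\subsection{Filtrations attached to the sides}
Let $R$ have the basis $[n]$, $n\in\ZZ^2$, and put $\Lambda[n]=\sum_aA_a(n)[n+a]$. Then $M=R/\Lambda R$. Given $k$, let $I(n)=\{i:\nu_i(n)>k_i\}$ and $\Pi_k=\{n\in\ZZ^2:I(n)=\emptyset\}$. Let $R_i(k)$ be the quotient of $R$ obtained by keeping only the points with $i\in I(n)$. Let $R_{i,i+1}(k)$ be obtained by keeping those with $i,i+1\in I(n)$, indices being taken cyclically. Consider the complex
\begin{equation}\label{cx}
R\longrightarrow\bigoplus_iR_i(k)\longrightarrow\bigoplus_iR_{i,i+1}(k).
\end{equation}
The first arrow is the projection, and the second is $(x_i)\mapsto(x_i-x_{i+1})$. Its cohomology spaces $\rH^0(k)$, $\rH^1(k)$, $\rH^2(k)$ do not depend on $L$. They are those of a divisor on the toric surface of $\Pi$ \cite{Fulton}, but we shall not need this.

The operator $\Lambda$ maps the complex for $k-h$ to the complex for $k$. So it induces a map $\Lambda_k:\rH^1(k-h)\to\rH^1(k)$.

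\begin{Lem}\label{l:RR}
1) $\dim M_i^r/M_i^{r-1}=\ell_i$.\\
2) The spaces $\rH^1(k)$ are finite dimensional, and they vanish if $\Pi$ is a triangle. Moreover $\bPsi(n)\ne0$ for all $n$, and
\begin{equation}\label{dimE}
\dim E(k)=\#\Pi_k-\#\Pi_{k-h}+\dim\ker\Lambda_k .
\end{equation}
3) The map $M\to\bigoplus_iM/M_i^{k_i}$ has index $\deg k+1-g$. It is onto for $k=th$, $t=1,2,\dots$.
\end{Lem}

\begin{proof}
Let $v$ be the common vertex of the sides $i$ and $i+1$. Then $\Lambda[n]$ is $A_v(n)[n+v]$ plus a combination of points at which neither $\nu_i$ nor $\nu_{i+1}$ is larger than at $n+v$, and one of them is smaller. Order the points lexicographically by $(\nu_i,\nu_{i+1})$. Comparing leading terms shows that $\Lambda$ is injective on $R$, on $R_i(k-h)$ and on $R_{i,i+1}(k-h)$. It maps the last space onto $R_{i,i+1}(k)$, by induction on $\nu_i+\nu_{i+1}$, which is bounded below there. Hence the quotient of the two complexes is
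\[
M\longrightarrow\bigoplus_iM/M_i^{k_i}\longrightarrow0 .
\]
Denoting the cokernel of its first arrow by $Q(k)$, we get the exact sequence
\begin{equation}\label{les}
0\to\rH^0(k-h)\to\rH^0(k)\to E(k)\to\rH^1(k-h)\xrightarrow{\Lambda_k}\rH^1(k)\to Q(k)\to\rH^2(k-h).
\end{equation}

Injectivity on $R_i(k-h)$ also shows that $M_i^r/M_i^{r-1}$ is the cokernel of the map induced by $\Lambda$ from the row $\nu_i=r-h_i$ to the row $\nu_i=r$. This is the space of forms of an ordinary recurrence of order $\ell_i$ with non-vanishing extreme coefficients. Statement 1) follows.

The complex \eqref{cx} is a direct sum over the points $n$.
\begin{itemize}
\item If $I(n)$ is empty, the summand contributes one dimension to $\rH^0$.
\item If $I(n)$ is a proper arc of $j\ge1$ consecutive sides, the summand $0\to\FF\to\FF^j\to\FF^{j-1}\to0$ is exact.
\item If $I(n)$ contains all sides, the summand contributes only to $\rH^2$.
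\end{itemize}
For a triangle there are no other cases. In every case $\rH^0(k)$ has the basis $\Pi_k$.

For a general polygon, let $u$ be a unit vector. For all large $n$ with direction close to $u$, the set $I(n)$ lies between $\{i:\nu_i(u)>0\}$ and $\{i:\nu_i(u)\ge0\}$, so it is a proper non-empty arc. By compactness of the circle, only finitely many $n$ contribute to the cohomology. Now \eqref{les} gives \eqref{dimE}. For $k_i=\nu_i(n)$ we have $\Pi_k=\{n\}$ and $\Pi_{k-h}=\emptyset$, so \eqref{les} also gives $\bPsi(n)\ne0$.

For $k=th$ with $t>0$, the set $I(n)$ consists of the sides of $t\Pi$ visible from $n$. For $t=0$ it corresponds to the normals in an open half-plane. In both cases it is empty or a proper arc, so $\rH^1(th)=\rH^2(th)=0$ for $t\ge0$. Thus $Q(th)=0$ for $t\ge1$. By Pick's formula,
\[
\dim E(h)=\#(\Pi\cap\ZZ^2)-1=2\operatorname{area}(\Pi)+1-g=\deg h+1-g .
\]
By 1), raising $k_i$ by one raises the index by $\ell_i$. This proves 3).
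\end{proof}

\subsection{Construction of the three point system}
We first refine the filtrations to complete flags. Let $Y$ be a space with increasing filtrations $Y_i^r$, $0\le i\le N$, such that $\dim Y_i^r/Y_i^{r-1}=\ell_i$. For each pair $(i,r)$ choose a basis $f_1,\dots,f_{\ell_i}$ of functionals on this quotient, and put
\[
Y_i^{[\ell_ir-b]}=\{x\in Y_i^r:f_1(x)=\dots=f_b(x)=0\},\qquad 0\le b<\ell_i .
\]
The tuples of functionals range over a countable product of finite dimensional spaces. This product is completely metrizable, so countably many open dense conditions can be imposed at once. We call a choice \emph{generic} if it satisfies such a family of conditions.

\begin{Lem}\label{l:flag}
Let $Y'\subset Y$ be a subspace for which $E'(k)=Y'\cap\bigcap_iY_i^{k_i}$ has dimension at most $\max(0,\deg k+1)$ for all $k$. Then, for a generic refinement,
\[
Y'\cap\bigcap_iY_i^{[d_i]}=0\qquad\text{whenever }|d|=-1 .
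\]
\end{Lem}

\begin{proof}
We use Rado's theorem in the following form \cite{Rado,Perfect}. Let $Z_1,\dots,Z_p$ be subspaces of a finite dimensional space $Z$. One can pick a vector from each $Z_j$ so that the chosen vectors span $Z$ if and only if $\operatorname{codim}\sum_{j\in J}Z_j\le p-\#J$ for every $J\subset\{1,\dots,p\}$.

Fix $d$ and write $d_i=\ell_ik_i-b_i$ with $0\le b_i<\ell_i$. Then $\sum b_i=\deg k+1$. The intersection in question is the common kernel on $E'(k)$ of $b_i$ functionals for each $i$. These functionals range freely over the annihilator of $E'(k-\eps_i)$ in $E'(k)^*$. By Rado's theorem the kernel is zero for some choice, provided that for every set $I$ of sides
\[
\dim E'\Big(k-\sum_{i\in I}\eps_i\Big)\le\sum_{i\notin I}b_i .
\]
The right side is non-negative and is at least $\deg k+1-\sum_{i\in I}\ell_i$. So the inequality follows from the assumption. Thus some minor is a non-zero polynomial in finitely many of the functionals, and the condition for $d$ is open and dense. There are countably many $d$.
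\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 1)]
Let $L$ be admissible, and refine the filtrations of $M$ according to Lemma~\ref{l:flag}. For each $i$ and $r$ choose $v_{i,r}\in M_i^{[r]}\setminus M_i^{[r-1]}$. Every $x\in M$ determines a unique series $\pi_i(x)=\sum_rx_rz^r\in\FF((z^{-1}))$ such that $x-\sum_{r>s}x_rv_{i,r}\in M_i^{[s]}$ for all $s$. The resulting map $\pi:M\to\cH$ identifies $\bigoplus_iM/M_i^{[d_i]}$ with $\cH/\cH_d$.

By Lemma~\ref{l:RR} the map $M\to\cH/\cH_d$ has index $|d|+1-g$. For $|d|=-1$ it is injective by Lemma~\ref{l:flag}. Hence $\pi$ is injective, and
\[
\dim\cH/(\pi M+\cH_d)=g\qquad\text{for }|d|=-1 .
\]
Put $d^0=(\ell_ih_i)$. Lemma~\ref{l:RR} gives $\pi M+\cH_{d^0}=\cH$, so $\cH_{d^0}$ maps onto each of these quotients. Each such map depends on finitely many coefficients of the series, and $\cH_{d^0}$ is a countable product of lines. Therefore generic elements $\eta_1,\dots,\eta_g\in\cH_{d^0}$ give a basis of all the quotients simultaneously. The space
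\begin{equation}\label{W}
\cW=\pi M\oplus\spn\{\eta_1,\dots,\eta_g\}
\end{equation}
satisfies the assumption of Lemma~\ref{l:Sato}, and so defines a three point system.

The non-zero vector $\pi\bPsi(n)$ lies in $\cW\cap\cH_{d(\iota(n))}$. Hence $\pi\bPsi(n)=\sigma(n)\bpsi(\iota(n))$ with $\sigma(n)\ne0$. The map \eqref{restr} is thus the restriction of functionals from $\cW$ to $\pi M$. It is onto, and its kernel has dimension $g$.

Conversely, let $L$ be the restriction of a three point system. Then $\bPsi(n)\mapsto\sigma(n)\bpsi(\iota(n))$ is a well defined linear map $M\to V$. It is injective, because its transpose \eqref{restr} is onto. It sends $M_i^r$ into $V_i^{\ell_ir}$. By Lemma~\ref{l:V} it sends $E(k)$ into $V(\ell_0k_0,\dots,\ell_Nk_N)$, which has dimension at most $\max(0,\deg k+1)$.
\end{proof}

\subsection{Admissible operators}

\begin{proof}[Proof of Theorem~\ref{main}, part 2)]
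(b) We may take $\FF=\CC$. Then $M$ is the ring of Laurent polynomials modulo the symbol of $L$. It has no zero divisors, and $E(k)E(k')\subset E(k+k')$. Hopf's lemma \cite[Chapter~III, \S1]{ACGH} states that a bilinear map without zero divisors, from non-zero complex spaces of dimensions $p$ and $q$, has values spanning at least $p+q-1$ dimensions.

Let $E(k)\ne0$. By Lemma~\ref{l:RR}, for large $t$ we have $\dim E(th)=\deg(th)+1-g$ and $\dim E(th-k)\ge\deg(th-k)+1-g>0$. Hence
\[
\dim E(k)\le\dim E(th)-\dim E(th-k)+1\le\deg k+1 .
\]

By Bertini's theorem a general Laurent polynomial with Newton polygon $\Pi$ is irreducible, and it can be taken real. So every polygon carries an admissible operator $L_0$.

(a) For a triangle, \eqref{dimE} shows that $\dim E(k)$ does not depend on the coefficients. It is therefore the same as for $L_0$.

(c) In fixed bases, $\Lambda_k$ is a finite matrix whose entries are linear in finitely many values $A_a(n)$. Let $L_0$ be any admissible operator in the given linear space. For each $k$ choose a minor of $\Lambda_k$ of the largest size that is non-zero at $L_0$. If none of these minors vanishes at $L$, then by \eqref{dimE} no $\dim E(k)$ exceeds its value for $L_0$.
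\end{proof}

\section{Darboux transformations}\label{s:DT}

\subsection{General case}
Let $L$ be admissible. We take the three point system given by \eqref{W}, and identify $M$ with $\pi M$. We say that a map $\bW:\ZZ^2\to M$ has \emph{type} $c\in\ZZ^{N+1}$ if
\begin{equation}\label{type}
\Delta_j\bW(n)\in M_i^{\,c_i+\max(\nu_i(n),\,\nu_i(n+e_j))},\qquad j=1,2,\quad i=0,\dots,N.
\end{equation}
We then put $\mu=(-\ell_1c_1,\dots,-\ell_Nc_N)\in\ZZ^N$.

\begin{Prop}\label{p:pot}
Let $\bW$ have type $c$ with $\deg c=0$. Then there are $\xi\in\cH$ and a scalar function $\lambda$ such that, with $\bOm$ as in Lemma~\ref{l:Sato},
\[
\bW(n)=\bOm(m)+\lambda(n)\bpsi(m),\qquad m=\iota(n)+\mu .
\]
\end{Prop}

\begin{proof}
Any two points $n,n'$ are joined by a lattice path along which $\nu_i$ first weakly decreases and then weakly increases. So \eqref{type} gives
\[
\bW(n)-\bW(n')\in M_i^{\,c_i+\max(\nu_i(n),\,\nu_i(n'))}.
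\]
Hence $\pi_i\bW(n)$ has a limit $\xi_i\in\FF((z^{-1}))$ as $\nu_i(n)\to-\infty$. Moreover $\pi_i\bW(n)-\xi_i$ has degree at most $\ell_i(c_i+\nu_i(n))$. Because $\deg c=0$, this number is $d_i(m)$ for all $i$, including $i=0$. Thus both $\bW(n)-\xi$ and $\bOm(m)-\xi$ lie in $\cH_{d(m)}$. Their difference lies in $\cW\cap\cH_{d(m)}=\FF\bpsi(m)$.
\end{proof}

The transformations of the six, seven and five point schemes have the form
\begin{equation}\label{DT}
\Delta_j\Psi'=D_j\Psi,\qquad D_j\Theta=0,\qquad j=1,2,
\end{equation}
followed by a gauge transformation. Here $\Theta$ is a fixed solution, and the $D_j$ are difference operators for which \eqref{DT} is compatible on every solution $\Psi$. Integrating \eqref{DT} with $\bPsi$ in place of $\Psi$ gives a map $\bPsi':\ZZ^2\to M$, normalized by $\bPsi'(0)=0$. By a type of the transformation we mean a type of this map.

\begin{Th}\label{th:DT}
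Let $L$ be admissible, and let \eqref{DT} have a type $c$ with $\deg c=0$. Let $\theta$ be any solution of the three point system that restricts to $\Theta$. Then there are an adjoint solution $\phi$ and a potential $\Omega[\theta,\phi]$ with the following property. Whenever $\psi$ restricts to $\Psi$, and the integration constants of $\Psi'$ and $\Omega[\psi,\phi]$ are matched,
\begin{equation}\label{DTres}
\theta(m)\,\Psi'(n)=\big(\theta\,\Omega[\psi,\phi]-\Omega[\theta,\phi]\,\psi\big)(m),\qquad m=\iota(n)+\mu .
\end{equation}
Thus, wherever $\theta\,\Omega[\theta,\phi]\ne0$, the function $\Psi'$ is the binary transform \eqref{bin} of $\psi$, multiplied by the gauge factor $-\Omega[\theta,\phi]/\theta$.
\end{Th}

\begin{proof}
By Proposition~\ref{p:pot}, $\bPsi'(n)=\bOm(m)+\lambda(n)\bpsi(m)$. By Lemma~\ref{l:Sato} the functional $\psi$ takes $\bOm$ to a potential $\Omega[\psi,\phi]$, so $\Psi'=\Omega[\psi,\phi]+\lambda\psi$. The functional $\theta$ annihilates $\bPsi'$, because $D_j\Theta=0$. So $0=\Omega[\theta,\phi]+\lambda\theta$. Eliminating $\lambda$ gives \eqref{DTres}.
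\end{proof}

\subsection{Self-adjoint case}
The self-adjoint seven point scheme is
\begin{equation}\label{7}
\cA_{(1)}\Psi_{(1)}+\cA\Psi_{(-1)}+\cB_{(2)}\Psi_{(2)}+\cB\Psi_{(-2)}
+\cC_{(1)}\Psi_{(1-2)}+\cC_{(2)}\Psi_{(-12)}=\mathcal F\Psi ,
\end{equation}
and the five point scheme is its specification $\cC=0$. Their Darboux transformation \cite{NSD}, \cite[Theorem~3.2]{DN}, written for $\Psi'=\Theta\tilde\Psi$, is
\begin{equation}\label{7DT}
\begin{aligned}
\Delta_1\Psi'&=\Theta_{(-2)}\big(\cB\Psi+\cC\Psi_{(-1)}\big)-\big(\cB\Theta+\cC\Theta_{(-1)}\big)\Psi_{(-2)},\\
\Delta_2\Psi'&=\big(\cA\Theta+\cC\Theta_{(-2)}\big)\Psi_{(-1)}-\Theta_{(-1)}\big(\cA\Psi+\cC\Psi_{(-2)}\big).
\end{aligned}
\end{equation}

\begin{Cor}
A generic self-adjoint seven point scheme is the restriction of a three point system on $\ZZ^5$. A generic self-adjoint five point scheme is the restriction of one on $\ZZ^3$. In both cases the transformation \eqref{7DT} is given by \eqref{DTres}.
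\end{Cor}

\begin{proof}
Set all the coefficients that are present equal to $1$. The symbols, multiplied by $xy$, are
\[
(y+1)x^2+(y^2-y+1)x+y(y+1)\qquad\text{and}\qquad yx^2+(y^2-y+1)x+y .
\]
As polynomials in $x$ they are primitive. Their discriminants are $(y^2-7y+1)(y^2+y+1)$ and $(y^2-3y+1)(y^2+y+1)$, which are not squares. So both symbols are irreducible, and Theorem~\ref{main} applies to the two linear spaces of self-adjoint operators.

In both polygons all $\ell_i=1$. For the hexagon take $c_i=-1$ for the normals $n_1$, $n_2$, $n_1+n_2$, and $c_i=1$ for the opposite ones. Condition \eqref{type} can be read off from \eqref{7DT}, except in two cases: $j=2$ with the normal $n_1$, and $j=1$ with the normal $n_2$. In the first case, equation \eqref{7} at $n-e_1$ expresses $\cA\bPsi+\cC\bPsi_{(-2)}$ by forms at points with first coordinate at most $n_1-1$, as required. In the second case, \eqref{7} at $n-e_2$ does the same for $\cB\bPsi+\cC\bPsi_{(-1)}$ and the second coordinate.

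For the five point scheme take $c_i=\mp1$ for the normals $\pm(n_1+n_2)$, and $c_i=0$ for $\pm(n_1-n_2)$. Then \eqref{type} is immediate. In both cases $\deg c=0$.
\end{proof}

\section{The six point scheme}\label{s:6}

In this section $L\Psi=0$ is equation \eqref{6}, with $ABF$ nowhere zero. We have $\nu_0=n_1+n_2$, $\nu_1=-n_1$, $\nu_2=-n_2$, all $\ell_i=2$, $g=0$ and $\iota(n)=2n$. By Theorem~\ref{main}, the solutions of \eqref{6} correspond bijectively to those of a three point scheme.

\subsection{Explicit decomposition}
Such a scheme can be written down using three ordinary recurrences, one for each side of the stencil:
\begin{equation}\label{sides}
A\alpha_{(11)}+2C\alpha_{(12)}+B\alpha_{(22)}=0,\qquad
B\beta_{(22)}+H\beta_{(2)}=F\beta,\qquad
A\gamma_{(11)}+G\gamma_{(1)}=F\gamma .
\end{equation}
Put $\delta=\alpha_{(1)}\beta_{(2)}\gamma+\alpha_{(2)}\beta\gamma_{(1)}$. At any given point the six values entering $\delta$ can be prescribed freely. So for generic initial data none of $\alpha,\beta,\gamma,\delta$ has a zero.

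\begin{Prop}\label{p:expl}
Given such $\alpha,\beta,\gamma$ and any function $\Psi$, define $X,Y,Z$ by the linear system
\begin{equation}\label{XYZ}
\Psi=\gamma X+\beta Y,\qquad \Psi_{(1)}=\gamma_{(1)}X+\alpha_{(1)}Z,\qquad \Psi_{(2)}=\beta_{(2)}Y+\alpha_{(2)}Z,
\end{equation}
whose determinant is $\pm\delta$. Then
\begin{equation}\label{fourth}
\alpha_{(12)}\beta_{(2)}\gamma_{(1)}\,L\Psi
=F\alpha_{(12)}\delta\,Z-A\beta_{(2)}\delta_{(1)}Y_{(1)}-B\gamma_{(1)}\delta_{(2)}X_{(2)} .
\end{equation}
\end{Prop}

\begin{proof}
Equations \eqref{XYZ} and their shifts give
\begin{align*}
\Psi_{(11)}&=\frac{\alpha_{(11)}}{\alpha_{(12)}}\Psi_{(12)}+\frac{\gamma_{(11)}}{\gamma_{(1)}}\Psi_{(1)}-\frac{\delta_{(1)}}{\alpha_{(12)}\gamma_{(1)}}Y_{(1)},\\
\Psi_{(22)}&=\frac{\alpha_{(22)}}{\alpha_{(12)}}\Psi_{(12)}+\frac{\beta_{(22)}}{\beta_{(2)}}\Psi_{(2)}-\frac{\delta_{(2)}}{\alpha_{(12)}\beta_{(2)}}X_{(2)},\\
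\Psi&=\frac{\gamma}{\gamma_{(1)}}\Psi_{(1)}+\frac{\beta}{\beta_{(2)}}\Psi_{(2)}-\frac{\delta}{\beta_{(2)}\gamma_{(1)}}Z .
\end{align*}
Insert these in $L\Psi$. The coefficients of $\Psi_{(12)}$, $\Psi_{(2)}$ and $\Psi_{(1)}$ vanish by \eqref{sides}.
\end{proof}

Place $\Psi$, $X$, $Y$, $Z$ at the points $2n$, $2n+e_1$, $2n+e_2$, $2n+e_1+e_2$ respectively. Then \eqref{XYZ}, together with the vanishing of the right side of \eqref{fourth}, is a three point scheme on $\ZZ^2$ with non-vanishing coefficients. A gauge factor, found by a first order recurrence along the antidiagonals, brings it to the form \eqref{3p}. This proves Corollary~\ref{c:r} for $r=2$ independently of Section~\ref{s:gen}.

\subsection{The vectorial transformation and its permutability}
The adjoint of \eqref{6} is $L^\dagger\Phi=0$, where
\[
L^\dagger\Phi=(A\Phi)_{(-1-1)}+(B\Phi)_{(-2-2)}+2(C\Phi)_{(-1-2)}+(G\Phi)_{(-1)}+(H\Phi)_{(-2)}-F\Phi .
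\]
Put
\begin{align*}
J_1&=(C\Phi)_{(-2)}\Psi_{(1)}+(B\Phi)_{(-2)}\Psi_{(2)}+\big[(B\Phi)_{(-2-2)}+(C\Phi)_{(-1-2)}+(H\Phi)_{(-2)}\big]\Psi,\\
J_2&=-(A\Phi)_{(-1)}\Psi_{(1)}-(C\Phi)_{(-1)}\Psi_{(2)}-\big[(A\Phi)_{(-1-1)}+(C\Phi)_{(-1-2)}+(G\Phi)_{(-1)}\big]\Psi .
\end{align*}
Expanding, one finds $\Delta_2J_1-\Delta_1J_2=\Phi L\Psi-\Psi L^\dagger\Phi$. So a solution and an adjoint solution define a potential by $\Delta_jW[\Psi,\Phi]=J_j$. The next lemma shows that there are essentially no other potentials of this kind.

\begin{Lem}\label{l:conv}
Let $J'_1,J'_2$ be combinations of $\Psi,\Psi_{(1)},\Psi_{(2)}$ with variable coefficients. Suppose that $\Delta_2J'_1-\Delta_1J'_2=\Phi L\Psi$ identically in $\Psi$, for some function $\Phi$. Then $L^\dagger\Phi=0$, and $J'_j=J_j+\Delta_j(\lambda\Psi)$ for some function $\lambda$.
\end{Lem}

\begin{proof}
Summing over the lattice, for finitely supported $\Psi$, gives $L^\dagger\Phi=0$. Hence $J''_j=J'_j-J_j$ satisfy $\Delta_2J''_1=\Delta_1J''_2$ identically. The coefficients of $\Psi_{(22)}$ and $\Psi_{(11)}$ show that $J_1''$ does not contain $\Psi_{(2)}$ and $J_2''$ does not contain $\Psi_{(1)}$. The coefficient of $\Psi$ shows that both contain the same term $-\lambda\Psi$. The coefficients of $\Psi_{(1)}$ and $\Psi_{(2)}$ then give $J''_j=\Delta_j(\lambda\Psi)$.
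\end{proof}

\begin{Th}\label{th:6}
Let $\Theta$ be a column of $K$ solutions of \eqref{6}, and $\Phi$ a row of $K$ solutions of its adjoint. Fix a $K\times K$ potential $W[\Theta,\Phi]$ and put
\begin{equation}\label{det}
\tilde\Psi=\det\begin{pmatrix}\Psi&W[\Psi,\Phi]\\ \Theta&W[\Theta,\Phi]\end{pmatrix}.
\end{equation}
Assume that at every point $\tilde\Psi,\tilde\Psi_{(1)},\tilde\Psi_{(2)}$ are linearly independent as functions of the solution $\Psi$ and of the $K$ integration constants in $W[\Psi,\Phi]$.\\
1) The function $\tilde\Psi$ satisfies a six point scheme, unique up to a factor, with $\tilde A\tilde B\tilde F$ nowhere zero.\\
2) The three point scheme of $L$ can be chosen so that, for suitable data $\theta,\phi$ with $\Omega[\theta,\phi]$ invertible on all of $\ZZ^2$, the transform \eqref{bin} satisfies
\begin{equation}\label{6res}
\tilde\Psi(n)=\sigma(n)\big(\det\Omega[\theta,\phi]\;\tilde\psi\big)(2n).
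\end{equation}
3) For $I\subset\{1,\dots,K\}$ let $\Psi^I$ be the transform \eqref{det} built from the data with indices in $I$, and suppose that all the $\Psi^I$ satisfy the above assumption. Then for $a\notin I$ the function $\Psi^{I\cup\{a\}}$ is, up to gauge, a scalar ($K=1$) transform of $\Psi^I$. Thus \eqref{det} is the superposition of $K$ scalar transformations, taken in any order.
\end{Th}

\begin{proof}
1) Adjoin to $M$ independent vectors $w^1,\dots,w^K$, which stand for the integration constants, and call the result $M^+$. Let $\bW_0^b$ be the potential $W[\bPsi,\Phi^b]$ that vanishes at the origin, and put $\bW^b=\bW^b_0+w^b$. By the form of $J_1$ and $J_2$, the map $\bW_0^b$ has type $0$. Extend the functionals $\Theta^a$ to $M^+$ so that $\Theta^a(\bW^b)=W[\Theta^a,\Phi^b]$, and let $\tilde M$ be their common kernel. Then \eqref{det} defines vectors $\tilde\bPsi(n)\in\tilde M$.

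Filter $M^+$ by
\[
M_i^{+r}=M_i^r\oplus\spn\{\bW^1(n),\dots,\bW^K(n)\},\qquad\nu_i(n)\le r .
\]
The choice of $n$ does not matter, because the type is $0$. Put $\tilde E(k)=\tilde M\cap\bigcap_iM_i^{+k_i}$. This space contains $\tilde\bPsi(n)$ for every $n\in\Pi_k$.

For $|k|\ge0$ we can take one $n\in\Pi_k$ for all three filtrations. Then $\bigcap_iM_i^{+k_i}$ is the direct sum of $E(k)$ and the span of the $\bW^b(n)$. By \eqref{dimE}, $\dim E(k)=2|k|+1$. Since $\tilde\bPsi(n)\ne0$, the $\Theta^a$ have rank $K$ on the span of $\bPsi(n)$ and the $\bW^b(n)$. Hence
\[
\dim\tilde E(k)=2|k|+1=\deg k+1\qquad\text{for }|k|\ge0 .
\]
For $|k|=0$ and $|k|=1$ the values of $\tilde\bPsi$ on $\Pi_k$ therefore form a basis of $\tilde E(k)$. For $|k|<0$ the space $\tilde E(k)$ is contained in two lines, spanned by independent neighbouring values, so it is zero.

Let $|k|=2$ and $i\ne j$. The three dimensional spaces $\tilde E(k-\eps_i)$ and $\tilde E(k-\eps_j)$ meet in the line $\tilde E(k-\eps_i-\eps_j)$, so they span $\tilde E(k)$. This says that the six values of $\tilde\bPsi$ on $\Pi_k$, with any one corner omitted, form a basis. Statement 1) follows.

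2) We have $M_i^{+r}/M_i^{+(r-1)}=M_i^r/M_i^{r-1}$, so one choice of functionals refines the filtrations of both $M$ and $M^+$. We have just shown that $\tilde M\subset M^+$ satisfies the assumption of Lemma~\ref{l:flag}. Choose the refinement generic for $M$ and for $\tilde M$.

Let $\xi^b$, $\bOm^b$ and $\phi^b$ be attached to $\bW_0^b$ by Proposition~\ref{p:pot} and Lemma~\ref{l:Sato}. Let $\theta^a$ be the solution of the three point scheme that corresponds to $\Theta^a$. Put $\Omega[\theta^a,\phi^b]=\Theta^a(\bOm^b+w^b)$.

Extend $\pi$ to $M^+$ by $\pi(w^b)=-\xi^b$. Then $\pi_i\bW^b(n)$ has degree at most $2\nu_i(n)$, so $\bigcap_iM_i^{+[d_i]}=\pi^{-1}(\cH_d)$. For $d=d(m)-\eps_0$ this space has the basis $\bOm^b(m)+w^b$, $b=1,\dots,K$. By Lemma~\ref{l:flag} it meets $\tilde M$ only in zero. This means that $\Omega[\theta,\phi](m)$ is invertible.

Finally, $\bPsi(n)=\sigma(n)\bpsi(2n)$, and $\bW^b(n)$ differs from $\bOm^b(2n)+w^b$ by a multiple of $\bPsi(n)$. Column operations in \eqref{det} give \eqref{6res}.

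3) Choose the refinement generic for all $I$ at once. Then $\Psi^I$ is, up to gauge, the restriction of the corresponding transform $\psi^I$. By Nimmo's theorem, $\psi^{I\cup\{a\}}$ is a scalar binary transform of $\psi^I$, with some data $\theta',\phi'$.

We work in the space of forms of the three point scheme of $\psi^I$, so that all relations apply to $\theta'$ as well. By Lemma~\ref{l:V}, the forms at $2n$, $2n+e_j$ and $2n+2e_j$, $j=1,2$, span at most three dimensions. So they are combinations of the independent forms $\Psi^I,\Psi^I_{(1)},\Psi^I_{(2)}$. Likewise the six values of $\Psi^I$ on the stencil span at most five dimensions, so the scheme given by 1) holds in this space, and it is the only relation among them.

The differences of $n\mapsto\Omega[\psi^I,\phi'](2n)$ are therefore combinations of $\Psi^I,\Psi^I_{(1)},\Psi^I_{(2)}$. Their compatibility condition is a multiple of the six point scheme of $\Psi^I$. By Lemma~\ref{l:conv} this function equals $W[\Psi^I,\Phi']+\lambda\Psi^I$ for an adjoint solution $\Phi'$. The term with $\lambda$ drops out of the determinant \eqref{det}, which proves the claim.
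\end{proof}

\begin{Rem}
Let $K=1$, and let $\Theta$ and $\Phi$ have no zeros. The equations defining the auxiliary function $P$ of \cite[Theorem~3.1]{DN} are solved exactly by $\Phi\Theta_{(12)}P=-W[\Theta,\Phi]_{(12)}$. The function $\Psi'$ of that theorem is
\[
\Psi'=W[\Psi,\Phi]-W[\Theta,\Phi]\,\Psi/\Theta=-\tilde\Psi/\Theta .
\]
Our independence assumption becomes the condition $D\ne0$ imposed there. So, for schemes with nowhere vanishing $ABF$, every transformation of that theorem is the restriction of an everywhere regular binary transformation of a three point scheme.
\end{Rem}

\subsection{Reductions}
The Moutard and Goursat reductions of the four point scheme rest on a difference operator that takes solutions to adjoint solutions \cite[Section~3.3]{DN}. Nieszporski \cite{N6} looked for a Moutard reduction of the six point scheme and left its non-existence open. The filtrations exclude any reduction of this kind.

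\begin{Prop}
Let $ABF$ vanish nowhere. If a difference operator $\mathcal D$, with finite stencil and arbitrary coefficients, maps all solutions of \eqref{6} to solutions of the adjoint equation, then it maps them all to zero.
\end{Prop}

\begin{proof}
Let a solution $\Psi$ vanish for $n_1\ge-r$. Then $\Phi=\mathcal D\Psi$ vanishes for large $n_1$. Since $A\neq0$, the adjoint equation expresses $\Phi_{(-1-1)}$ by values at points with larger first coordinate, so $\Phi=0$. Such solutions are exactly the functionals annihilating $M_1^r$. Hence $(\mathcal D\bPsi)(n)\in M_1^r$ for every $r$. This form thus lies in some $E(k)$ with $\deg k<0$, which is zero by Theorem~\ref{main}.
\end{proof}

\section{Summary and open problems}

We have characterized the scalar equations on $\ZZ^2$ that are restrictions of the three point system along the embedding \eqref{iota}. They include all equations with a triangular stencil and non-vanishing corner coefficients, and generic equations with any stencil. The transformations of the six point scheme and of the generic self-adjoint schemes come from one binary transformation. For the six point scheme this gave the vectorial formula \eqref{det} and the permutability theorem.

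The construction has limits. The three point system is not unique, and its coefficients depend non-locally on those of $L$, as \eqref{sides} shows. For $g>0$ we do not claim that an arbitrary binary transformation restricts to a transformation preserving the stencil. Theorem~\ref{th:DT} goes in the opposite direction, and unlike Theorem~\ref{th:6} it does not assert that $\Omega[\theta,\phi]$ is free of zeros.

Several questions remain. One is whether non-admissible operators, such as those with a terminating Laplace sequence, can be described by $\tau$-functions with zeros. Another is the extension of Theorem~\ref{main} to systems on $\ZZ^N$. By Lemma~\ref{l:V}, restricting a three point system to $2\ZZ^N$ gives a six point scheme in every coordinate plane, and an intrinsic description of these systems would be of interest. The Ribaucour reduction of the six point scheme, also raised in \cite{DN}, has not been considered here.

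\begin{thebibliography}{99}

\bibitem{AGGR} N.~Affolter, T.~George, M.~Glick and S.~Ramassamy, \emph{Multiple cluster algebra structures for TCD maps I: theoretical framework}, arXiv:2601.08944.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves}, vol.~I, Springer, 1985.

\bibitem{DJM} E.~Date, M.~Jimbo and T.~Miwa, \emph{Method for generating discrete soliton equations. II}, J. Phys. Soc. Japan \textbf{51} (1982), 4125--4131.

\bibitem{Dol} A.~Doliwa, \emph{Desargues maps and the Hirota--Miwa equation}, Proc. R. Soc. A \textbf{466} (2010), 1177--1200.

\bibitem{DolW} A.~Doliwa, \emph{The affine Weyl group symmetry of Desargues maps and of the non-commutative Hirota--Miwa system}, Phys. Lett. A \textbf{375} (2011), 1219--1224.

\bibitem{DGNS} A.~Doliwa, P.~Grinevich, M.~Nieszporski and P.~M.~Santini, \emph{Integrable lattices and their sublattices: from the discrete Moutard (discrete Cauchy--Riemann) 4-point equation to the self-adjoint 5-point scheme}, J. Math. Phys. \textbf{48} (2007), 013513.

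\bibitem{DN} A.~Doliwa and M.~Nieszporski, \emph{Darboux transformations for linear operators on two dimensional regular lattices}, J. Phys. A \textbf{42} (2009), 454001; arXiv:0905.3484.

\bibitem{DNS} A.~Doliwa, M.~Nieszporski and P.~M.~Santini, \emph{Integrable lattices and their sublattices II. From the B-quadrilateral lattice to the self-adjoint schemes on the triangular and the honeycomb lattices}, J. Math. Phys. \textbf{48} (2007), 113506.

\bibitem{Fock} V.~V.~Fock, \emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289.

\bibitem{Fulton} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{GK} A.~B.~Goncharov and R.~Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 747--813.

\bibitem{Hirota} R.~Hirota, \emph{Discrete analogue of a generalized Toda equation}, J. Phys. Soc. Japan \textbf{50} (1981), 3785--3791.

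\bibitem{KvdL} V.~G.~Kac and J.~W.~van de Leur, \emph{The $n$-component KP hierarchy and representation theory}, J. Math. Phys. \textbf{44} (2003), 3245--3293.

\bibitem{KO} R.~Kenyon and A.~Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. \textbf{131} (2006), 499--524.

\bibitem{MDS} M.~Ma\~nas, A.~Doliwa and P.~M.~Santini, \emph{Darboux transformations for multidimensional quadrilateral lattices. I}, Phys. Lett. A \textbf{232} (1997), 99--105.

\bibitem{Miwa} T.~Miwa, \emph{On Hirota's difference equations}, Proc. Japan Acad. Ser. A \textbf{58} (1982), 9--12.

\bibitem{N6} M.~Nieszporski, \emph{Darboux transformations for a 6-point scheme}, J. Phys. A \textbf{40} (2007), 4193--4205; arXiv:nlin/0606025.

\bibitem{NSD} M.~Nieszporski, P.~M.~Santini and A.~Doliwa, \emph{Darboux transformations for 5-point and 7-point self-adjoint schemes and an integrable discretization of the 2D Schr\"odinger operator}, Phys. Lett. A \textbf{323} (2004), 241--250.

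\bibitem{Nimmo} J.~J.~C.~Nimmo, \emph{Darboux transformations and the discrete KP equation}, J. Phys. A \textbf{30} (1997), 8693--8704.

\bibitem{Nimmo2} J.~J.~C.~Nimmo, \emph{On a non-Abelian Hirota--Miwa equation}, J. Phys. A \textbf{39} (2006), 5053--5065.

\bibitem{Perfect} H.~Perfect, \emph{A generalization of Rado's theorem on independent transversals}, Proc. Cambridge Philos. Soc. \textbf{66} (1969), 513--515.

\bibitem{Rado} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford \textbf{13} (1942), 83--89.

\bibitem{Sato} M.~Sato, \emph{Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds}, RIMS K\^oky\^uroku \textbf{439} (1981), 30--46.

\end{thebibliography}

\end{document}
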